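\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sub-Riemannian cut loci of $S^3$, $SO(3)$, $SL(2)$\\ and lens spaces by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of the theorem of Boscain and Rossi describing the cut loci of the Carnot--Carath\'eodory metrics defined by the Killing form on $SU(2)$, $SO(3)$ and $SL(2)$. Lens spaces are covered by the same argument. We use neither the Pontryagin Maximum Principle nor any formula or equation for geodesics. One matrix entry of a horizontal curve, or its logarithm, is governed by a convex differential inequality. By taking an average, we see that two minimizers with the same endpoints share this entry. By running them backwards, we see that they share the others.
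\end{abstract}

\section{Introduction}

In this paper we determine which points of $SU(2)$, $SO(3)$ and $SL(2)=SL(2,\R)$ are joined to the identity by several shortest horizontal curves. These points form the \emph{cut locus} $K_\Id$.

The Lie algebra of each of the three groups has a Cartan decomposition $\kk\oplus\pp$, where $e^\kk$ is a circle and $\pp$ is a plane on which the Killing form is definite. Translating this Euclidean plane on the left gives the \textbf{$\kk\oplus\pp$ sub-Riemannian structure}. Its unit speed geodesics from the identity are the curves
\begin{equation}\label{e-geod}
t\mapsto e^{(X+Y)t}e^{-Yt},\qquad X\in\pp,\quad |X|=1,\quad Y\in\kk .
\end{equation}
Starting from this formula, Boscain and Rossi obtained the following result \cite[Theorem 1]{BR}.

\begin{theorem}[Boscain--Rossi]\label{t-main}
The cut locus $K_\Id$ of the $\kk\oplus\pp$ structure is:
\begin{itemize}
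\item on $SU(2)\simeq S^3$, the great circle $e^\kk$ with the identity removed;
\item on $SO(3)$, the union of the punctured circle $e^\kk\setminus\{\Id\}$ and of a copy of $\R\mathbb P^2$ (the rotations by $\pi$), which meet at exactly one point;
\item on $SL(2)$, the union of the punctured circle $e^\kk\setminus\{\Id\}$ and of a copy of $\R^2$ (the symmetric matrices of negative trace), which meet at exactly one point.
\end{itemize}
\end{theorem}

Symmetries show that these sets lie in the cut locus, and for this we follow \cite{BR}. The difficulty is to prove that every other point is reached by a single minimizer. In \cite{BR} the entries of \eqref{e-geod} are computed and two geodesics are compared through transcendental equations, with three ranges of $Y$ to be distinguished on $SL(2)$. General results on the loss of optimality are needed as well.

Other proofs are known. Grong and Vasil'ev \cite{GV} study the geodesics of the universal cover of $SL(2)$. Berestovskii and Zubareva find the geodesics and their shortest arcs on $SO(3)$, with the help of the Gauss--Bonnet theorem \cite{BZ1}, and on $SL(2)$ \cite{BZ2}. Albertini and D'Alessandro \cite{AD} for $SU(2)$, and D'Alessandro and Cho \cite{DC} for $SL(2)$, project the explicit extremals to the quotient by conjugation under $e^\kk$, which is the unit disk or its exterior. The work closest to ours is that of D'Alessandro and Sheller \cite{DS}. They treat $SU(2)$ by relating its geodesics to those of a Riemannian metric on the open disk, and by using the negative curvature of that metric.

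We borrow the planar quotient from \cite{AD,DS,DC}, but we do not study its geodesics. The groups $SU(2)$ and $SL(2)\simeq SU(1,1)$ consist of complex matrices determined by their first row $(\al,\beta)$, and our proof rests on two observations.
\begin{itemize}
\item Horizontal curves of speed at most one correspond to solutions of
\[
|\dot\al|^2+|\al|^2\le1\ \text{ on } SU(2),\qquad
|\dot z|^2+e^{-2\Re z}\le 1\ \text{ on } SL(2),
\]
where $z=\log\al$. Both conditions are convex. The classical midpoint argument for convex variational problems then shows that all minimizers from $\Id$ to $g$ have the same $\al$.
\item The same statement, seen from $g$ instead of $\Id$, determines $\beta$ as soon as $g\notin e^\kk$.
\end{itemize}
The only fact we take from sub-Riemannian geometry is that minimizers exist. We need no regularity of minimizers, no conjugate points and no curvature. Since $SO(3)$ is the lens space $L(2,1)$, we treat all lens spaces together and recover their cut loci, also due to \cite{BR}. The conjugate loci and the distance formula of \cite{BR} are separate results, which we do not discuss.

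Section \ref{s-basic} contains the definitions. In Section \ref{s-groups} we write one control system for all the spaces, and in Section \ref{s-plane} we reduce it to the plane. In Section \ref{s-cut} we prove the uniqueness of minimizers and deduce the cut loci.

\section{Basic definitions}\label{s-basic}

Let $M$ be a sub-Riemannian manifold with distance $d$. A Lipschitz curve $\ga:[0,T]\to M$ is \textbf{admissible} if, at almost every time, its velocity is horizontal and has norm at most one. It is \textbf{optimal} if in addition $T=d(\ga(0),\ga(T))$. An optimal curve has speed one almost everywhere, so optimal curves are exactly the minimizing geodesics parametrized by arclength.

\begin{definition}
The \textbf{cut locus} $K_x$ is the set of points $y\in M$ for which there are at least two optimal curves from $x$ to $y$.
\end{definition}

We use the following standard fact, see \cite{ABB}: \emph{on a connected Lie group with a left-invariant bracket generating sub-Riemannian structure, any two points are joined by an optimal curve.}

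\begin{remark}
In \cite{BR} optimal geodesics are counted by their initial covectors, that is, by the pairs $(X,Y)$ in \eqref{e-geod}. This gives the same cut locus, because the left-translated velocity $e^{Yt}Xe^{-Yt}$ of the curve \eqref{e-geod} determines $X$ and $Y$. Formula \eqref{e-geod} plays no further role.
\end{remark}

\section{$SU(2)$, $SO(3)$, $SL(2)$ and their symmetries}\label{s-groups}

\subsection{The $\kk\oplus\pp$ problem on $SU(2)$ and $SL(2)$}

For $\eps=\pm1$ consider the group
\[
G=\left\{(\al,\beta):=\begin{pmatrix}\al&\beta\\-\eps\bar\beta&\bar\al\end{pmatrix}\ \middle|\ \al,\beta\in\C,\ |\al|^2+\eps|\beta|^2=1\right\}.
\]
We have $\Id=(1,0)$ and $(\al,\beta)^{-1}=(\bar\al,-\beta)$. For $\eps=1$ this group is $SU(2)$. For $\eps=-1$ it is $SU(1,1)$, which we identify with $SL(2)$ through conjugation by $\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$. Explicitly, $(g_{jk})\in SL(2)$ corresponds to
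\begin{equation}\label{e-cayley}
2\al=g_{11}+g_{22}+i(g_{21}-g_{12}),\qquad 2\beta=g_{11}-g_{22}+i(g_{12}+g_{21}).
\end{equation}

In both cases $e^\kk=\{\beta=0\}$, the plane $\pp$ consists of the matrices $\left(\begin{smallmatrix}0&u\\-\eps\bar u&0\end{smallmatrix}\right)$ with $u\in\C$, and the Killing form on $\pp$ is a multiple of $|u|^2$. We take $|u|$ as the norm. This halves the lengths of \cite{BR} and does not change the cut locus. Admissible curves are then the solutions of
\begin{equation}\label{e-sys}
\dot\al=-\eps\beta\bar u,\qquad \dot\beta=\al u,\qquad |u|\le1,
\end{equation}
with a measurable control $u$.

\subsection{Symmetries}\label{ss-sym}

Let $|\om|=|\eta|=1$. If $(\al,\beta)$ solves \eqref{e-sys} with control $u$, then
\begin{itemize}
\item $(\om\al,\eta\beta)$ solves it with control $\bar\om\eta u$;
\item $(\bar\al,\eta\bar\beta)$ solves it with control $\eta\bar u$.
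\end{itemize}
Hence both maps are isometries of $G$.

\subsection{$SO(3)$ and lens spaces}

Fix coprime integers $p\ge1$ and $q$, and let $M$ be the quotient of $G$ by the relation
\[
(\al,\beta)\sim(\om\al,\om^q\beta),\qquad \om^p=1 .
\]
We write $[g]$ for the class of $g$. The $p$-th roots of unity act freely and by isometries, so $M$ inherits a sub-Riemannian structure for which $G\to M$ is a locally isometric finite covering. The case $p=1$ is $M=G$.

For $\eps=1$ and $p\ge2$, the quotient is the \textbf{lens space} $L(p,q)$. In particular $L(2,1)=SU(2)/\{\pm\Id\}=SO(3)$. The structure obtained on $SO(3)$ is its $\kk\oplus\pp$ structure, because the covering is then a homomorphism inducing an isomorphism of Lie algebras.

An admissible curve in $G$ starting at $\Id$ is called \textbf{$M$-optimal} if its projection to $M$ is optimal. Such a curve is also optimal in $G$. By unique lifting, $M$-optimal curves are in bijection with the optimal curves of $M$ starting at $[\Id]$. Every class $[g]$ is reached by one of them, namely by an optimal curve to a representative nearest to $\Id$.

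\section{A minimum time problem in the plane}\label{s-plane}

A Lipschitz curve $a:[0,S]\to\C$ is called \textbf{feasible} if
\begin{equation}\label{e-feas}
a(0)=1,\qquad |\dot a|^2\le\eps\,(1-|a|^2)\quad\text{a.e.}
\end{equation}
Along a solution of \eqref{e-sys} we have
\begin{equation}\label{e-speed}
|\dot\al|^2=\eps\,(1-|\al|^2)\,|u|^2 ,
\end{equation}
so the first component of an admissible curve from $\Id$ is feasible. The converse also holds.

\begin{lemma}\label{l-lift}
Let $a:[0,S]\to\C$ be feasible and let $(a(S),B)\in G$. Then there is an admissible curve $(a,\beta)$ from $\Id$ to $(a(S),B)$.
\end{lemma}

\begin{proof}
Put $h=\eps(1-|a|^2)\ge0$. On each connected component of $\{h>0\}$ consider the linear equation
\[
\dot\beta=-\eps\,\frac{a\,\dot{\bar a}}{h}\,\beta .
\]
Its coefficient is locally bounded and has real part $\dot h/(2h)$, so $|\beta|^2/h$ is constant along solutions. Choose a solution with $|\beta|^2=h$, and with $\beta(S)=B$ if the component contains $S$. Then $(a,\beta)$ satisfies \eqref{e-sys} there, with $u=-\eps\dot{\bar a}\beta/h$; the bound $|u|\le1$ is \eqref{e-feas}.

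On $\{h=0\}$ put $\beta=u=0$. Now $|\beta|^2=h$ everywhere, so $\beta$ is continuous, $\beta(0)=0$ and $\beta(S)=B$. Since $|\dot\beta|\le\max|a|$ outside its zero set, $\beta$ is Lipschitz. Almost everywhere on that set we have $\dot\beta=0$, and also $\dot a=0$ by \eqref{e-feas}. Thus \eqref{e-sys} holds almost everywhere on $[0,S]$.
\end{proof}

\begin{corollary}\label{c-test}
Let $(\al,\beta):[0,T]\to G$ be $M$-optimal, and let $a:[0,S]\to\C$ be feasible with $a(S)^p=\al(T)^p$. Then $S\ge T$. If $S=T$, equality holds almost everywhere in \eqref{e-feas}.
\end{corollary}

\begin{proof}
Write $a(S)=\om\al(T)$ with $\om^p=1$. Lift $a$ to an admissible curve ending at $(\om\al(T),\om^q\beta(T))$. Both curves reach the same point of $M$, so $S\ge T$. If $S=T$ the lift is optimal, so $|u|=1$ almost everywhere, and \eqref{e-speed} gives the equality.
\end{proof}

The next lemma bounds the winding of $\al$ around the origin. It is not needed for $SU(2)$.

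\begin{lemma}\label{l-arg}
Assume $(\eps,p)\ne(1,1)$, and let $(\al,\beta):[0,T]\to G$ be $M$-optimal with $\al(T)\ne0$. Then $\al$ has no zeros, and its continuous argument $\theta$ with $\theta(0)=0$ satisfies $|\theta(T)|\le\pi/p$.
\end{lemma}

\begin{proof}
Suppose that $\al(s)=0$. Then $\eps=1$, hence $p\ge2$, and we can save time by cutting a corner. Put $\delta=|\al(T)|/2\le1/2$ and choose $s_-<s<s_+$ with $|\al(s_\pm)|=\delta$. Since $|\dot\al|\le1$, we have $s_+-s_-\ge2\delta$. Choose $\om$ with $\om^p=1$ such that $\al(s_-)$ and $\om\al(s_+)$ make an angle of at most $\pi/2$. The segment joining them has length at most $\sqrt2\,\delta$, and \eqref{e-feas} allows us to run along it at speed $\sqrt3/2$. This takes less time than $2\delta$. Following $\al|_{[0,s_-]}$, the segment, and $\om\al|_{[s_+,T]}$, we get a feasible curve that reaches $\om\al(T)$ before time $T$. This contradicts Corollary \ref{c-test}.

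We can therefore write $\al=|\al|e^{i\theta}$ with $\theta$ Lipschitz. Suppose that $|\theta(T)|>\pi/p$. Then there is $\lambda\in(-1,1)$ with $\lambda\theta(T)\equiv\theta(T)$ modulo $2\pi/p$. The curve $a=|\al|e^{i\lambda\theta}$ satisfies
\[
a(T)^p=\al(T)^p,\qquad |a|=|\al|,\qquad |\dot a|^2=|\dot\al|^2-(1-\lambda^2)|\al|^2\dot\theta^2 .
\]
So $a$ is feasible, and Corollary \ref{c-test} forces $\dot\theta=0$ almost everywhere. Then $\theta(T)=0$, a contradiction.
\end{proof}

\section{Cut loci}\label{s-cut}

We first prove the uniqueness statement on which all cases depend.

\begin{proposition}\label{p-unique}
Let $g=(A,B)\in G$ with $B\ne0$. If $\eps=-1$, assume also that $A$ is not a negative real number. Then there is only one optimal curve in $G$ from $\Id$ to $g$.
\end{proposition}

\begin{proof}
We apply Section \ref{s-plane} with $p=1$. Let $\ga_j=(\al_j,\beta_j):[0,T]\to G$, $j=1,2$, be optimal curves from $\Id$ to $g$.

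\emph{Step 1: $\al_1=\al_2$.} We describe a feasible curve $a$ by a coordinate $z$, and define a convex function $V$ on $\C$, as follows:
\[
\begin{array}{lll}
a=z, & V(z)=|z|^2, & \text{if } \eps=1;\\[2pt]
a=e^z \text{ with } z(0)=0,\quad & V(z)=e^{-2\Re z},\quad & \text{if }\eps=-1 .
\end{array}
\]
In both cases the inequality in \eqref{e-feas} reads
\[
|\dot z|^2+V(z)\le1 .
\]
Let $z_j$ correspond to $\al_j$. Then $z_1(T)=z_2(T)$. Indeed, for $\eps=-1$ both numbers are logarithms of $A$ with imaginary part in $[-\pi,\pi]$, by Lemma \ref{l-arg}, and $A$ has only one such logarithm. So the midpoint $z=(z_1+z_2)/2$ has the same endpoints as $z_1$ and $z_2$. The parallelogram law and the convexity of $V$ give
\[
|\dot z|^2+V(z)\le1-\tfrac14\,|\dot z_1-\dot z_2|^2 .
\]
Thus $z$ defines a feasible curve reaching $A$ at time $T$. By Corollary \ref{c-test}, $\dot z_1=\dot z_2$ almost everywhere, and hence $\al_1=\al_2$.

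\emph{Step 2: $\beta_1=\beta_2$.} By left invariance, the curves $t\mapsto g^{-1}\ga_j(T-t)$ are optimal from $\Id$ to $g^{-1}=(\bar A,-B)$. This point satisfies the same hypotheses as $g$, so by Step 1 these two curves have the same first component. The first component of $g^{-1}\ga_j$ is
\[
\bar A\,\al_j+\eps B\,\bar\beta_j .
\]
Since $\al_1=\al_2$ and $B\ne0$, we get $\beta_1=\beta_2$.
\end{proof}

\subsection{The cut locus for $SU(2)$}

\begin{theorem}\label{t-su2}
On $SU(2)$ we have $K_\Id=e^\kk\setminus\{\Id\}$.
\end{theorem}

\begin{proof}
Proposition \ref{p-unique} gives $K_\Id\subset e^\kk$, and clearly $\Id\notin K_\Id$. Let $(\al,\beta)$ be an optimal curve from $\Id$ to $(A,0)$, with $A\ne1$. Then $\beta$ does not vanish identically, since otherwise $\al$ would be constant by \eqref{e-sys}. So $(\al,-\beta)$ is a second optimal curve with the same endpoints.
\end{proof}

The set $e^\kk=\{\beta=0\}$ is a great circle of $S^3\subset\C^2$, so this is the first part of Theorem \ref{t-main}.

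\subsection{The cut locus for $SO(3)$, lens spaces and $SL(2)$}

Notice that $A^p$ and $|B|$ depend only on the class $[(A,B)]\in M$.

\begin{theorem}\label{t-rest}
If $(\eps,p)\ne(1,1)$, the cut locus of $M$ is $K_{[\Id]}=K^{loc}\cup K^{sym}$, where
\[
K^{loc}=[e^\kk]\setminus\{[\Id]\},\qquad
K^{sym}=\bigl\{[(A,B)]\ \big|\ A^p\in(-\infty,0]\bigr\}.
\]
\end{theorem}

\begin{proof}
The point $[\Id]$ belongs to neither side. Let $x\ne[\Id]$, and let $(\al,\beta)$ be an $M$-optimal curve ending at a representative $(A,B)$ of $x$.

Suppose first that $x\in K^{loc}\cup K^{sym}$. In each of the following cases, Section \ref{ss-sym} provides a different admissible curve from $\Id$ that reaches a representative of $x$ at the same time. Hence $x\in K_{[\Id]}$.
\begin{itemize}
\item If $B=0$, take $(\al,-\beta)$, as in Theorem \ref{t-su2}.
\item If $A=0$, then $\eps=1$ and $p\ge2$. Take $(\al,\om^q\beta)$ with $\om=e^{2\pi i/p}$. Its endpoint $(0,\om^qB)$ is equivalent to $(0,B)$ and distinct from it.
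\item If $A^p<0$, then $\bar A=\om A$ with $\om^p=1$. Take $(\bar\al,\eta\bar\beta)$, where $|\eta|=1$ and $\eta\bar B=\om^qB$. We have $\bar\al\ne\al$. Indeed $\al$ starts at $1$ and has no zeros by Lemma \ref{l-arg}, so if it were real we would have $A>0$.
\end{itemize}

Suppose now that $x\notin K^{loc}\cup K^{sym}$. Then $B\ne0$ and $A^p\notin(-\infty,0]$, so exactly one representative $g$ of $x$ has a first component with argument in $[-\pi/p,\pi/p]$, and this argument is not $\pm\pi/p$. By Lemma \ref{l-arg}, every $M$-optimal curve reaching $x$ ends at $g$. All these curves are optimal in $G$, so they coincide by Proposition \ref{p-unique}. Hence $x\notin K_{[\Id]}$.
\end{proof}

To complete the proof of Theorem \ref{t-main} we identify the two strata.
\begin{itemize}
\item For $SO(3)$ we have $\eps=1$ and $p=2$. The set $K^{sym}$ is the quotient of the $2$-sphere $\{\Re A=0\}$ by the antipodal map, hence a copy of $\R\mathbb P^2$. This sphere is $\{g\mid g^2=-\Id\}$, so its image consists of the rotations by $\pi$. The set $K^{loc}$ is the circle $e^\kk/\{\pm\Id\}$ with the identity removed. They meet only at $[(i,0)]$.
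\item For $SL(2)$ we have $\eps=-1$ and $p=1$. Then
\[
K^{sym}=\bigl\{\bigl(-\sqrt{1+|B|^2},\,B\bigr)\ \big|\ B\in\C\bigr\}\simeq\R^2 ,
\]
which by \eqref{e-cayley} is the set of symmetric matrices of $SL(2)$ with negative trace. Moreover $K^{loc}=SO(2)\setminus\{\Id\}$. They meet only at $-\Id$. \qed
\end{itemize}

\begin{remark}
On $L(p,q)$, the set $K^{sym}$ consists of the classes of the points with $A=|A|e^{\pm i\pi/p}$, that is, with
\[
\Re A\ge0,\qquad \frac{(\operatorname{Im}A)^2}{\sin^2(\pi/p)}+|B|^2=1 .
\]
Thus Theorem \ref{t-rest} also contains the description of the cut locus of lens spaces given in \cite[Section 5.2]{BR}.
\end{remark}

\end{document}
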